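\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\SV}{\mathbb{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\Sob}{\mathrm{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

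\title{The Quasistatic Coulomb Friction Problem for Measurable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a linearly elastic body in dimension $d\geq 2$ that is in unilateral contact with a rigid support and subject to Coulomb friction. The coefficients are only bounded and measurable. If $\alpha<\beta$ are the ellipticity constants of the energy, we prove that the quasistatic problem of Duvaut and Lions has an absolutely continuous solution for every constant friction coefficient below $2\sqrt{\alpha\beta}/(\beta-\alpha)$. In the class of symmetric elliptic systems this bound is exact: at and above it, solutions can fail to exist. The key step is to show that the contact forces have slightly more regularity than the critical order $-\frac12$.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Let $-\nabla\cdot\mu\nabla$ be a symmetric elliptic system on a bounded domain $\Omega\subseteq\IR^d$, for instance the system of linear elasticity. The body $\Omega$ is clamped along a part $D$ of its boundary, and along another part $\Gamma$ it may touch a rigid support at distance $g$. Split the displacement on $\Gamma$ as $u=u_\tau+u_nn$ and the traction as $q-pn$, where $n$ is the outer normal and $u_\tau$, $q$ are tangential. The laws of Signorini and Coulomb with friction coefficient $F$ read
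\begin{align}\label{law}
 u_n\leq g,\quad p\geq0,\quad p(g-u_n)=0,\quad |q|\leq Fp,\quad q\cdot\dot u_\tau=-Fp|\dot u_\tau|.
\end{align}
The \emph{quasistatic Coulomb friction problem} asks for an absolutely continuous path $u$ that balances given time dependent loads and obeys \eqref{law}. Replacing the velocity $\dot u$ by a difference $u-w$ gives the \emph{static} or \emph{incremental} problem.

These problems go back to Duvaut and Lions \cite{DL}. Static solutions for small $F$ were found by Ne\v{c}as, Jaru\v{s}ek, and Haslinger \cite{NJH} and in greater generality by Jaru\v{s}ek \cite{J} and by Eck and Jaru\v{s}ek \cite{EJ}, see also the monograph \cite{EJK}. Andersson \cite{A} solved the quasistatic problem for small $F$, compare also Rocca and Cocu \cite{RC}. All these proofs obtain compactness by translating the solution along $\Gamma$. They therefore need some differentiability of $\mu$, and the resulting bounds on $F$ were not shown to be necessary. In the plane, Ballard and Iurlano replaced translations by a fine property of the Neumann-to-Dirichlet operator. They solved the isotropic static problem for all $F$ \cite{BI1}, and the quasistatic problem under a condition for whose optimality they give strong evidence \cite{BI2}. Their method is confined to $d=2$.

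This leaves two questions. Is the problem solvable, for any positive $F$, if $\mu$ is merely measurable, as it is for a general composite? And what is the correct bound on $F$ in terms of the ellipticity of $\mu$? We answer both in every dimension. If $\alpha<\beta$ are the ellipticity constants of the energy, then the quasistatic problem is solvable for all constant friction coefficients below
\begin{align}\label{Fstar}
 F_*:=\frac{2\sqrt{\alpha\beta}}{\beta-\alpha}.
\end{align}
Variable coefficients $F$ are allowed as well. Conversely, for each $F\geq F_*$ we give a symmetric system with constant coefficients for which there is no absolutely continuous solution. The precise statements are in Section~\ref{S:main}.

The difficulty is that the energy controls $p$ only in $\Sob^{-1/2}(\Gamma)$ and $\dot u$ only in $\Sob^{1/2}(\Gamma)$, so that \eqref{law} multiplies two weakly convergent quantities. Any gain above these critical exponents would suffice. Egert, Haller-Dintelmann, and Tolksdorf \cite{EHT} met a comparable situation in the Kato square root problem for mixed boundary conditions, and we take the main idea from their paper. Following Pryde \cite{P}, they observe that a form which is bounded on a scale of spaces around its domain remains invertible near the center of the scale. This rests on Sneiberg's stability theorem \cite{S}, and Hardy inequalities serve to set up the scale.

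Three changes are needed here. First, a measurable $\mu$ does not act on fractional Sobolev spaces over $\Omega$. We use powers of the distance to $\Gamma$ as weights instead, which act as fractional derivatives on the traces. Second, we need the ellipticity constants, and not only invertibility, to be stable along the scale. Third, the contact set plays the role of an unknown Dirichlet part without any regularity. We avoid describing it by using that the fractional Laplacian has a sign on non-negative functions with disjoint supports. A related sign drives the translation method of \cite{NJH}.

Sections~\ref{S:not} and~\ref{S:weak} fix the setting and the weak form of \eqref{law}. After stating the results in Section~\ref{S:main}, we prove in Section~\ref{S:kant} the Hilbert space inequality that produces the constant $F_*$. Section~\ref{S:extra} contains the extrapolation argument, and existence is proved in Section~\ref{S:proof}. The counterexample occupies Section~\ref{S:opt}.

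\section{Notation and General Assumptions}\label{S:not}

\noindent Throughout, $d\geq2$ and functions are real valued unless a complex parameter occurs. We write $a_\pm:=\max\{\pm a,0\}$, $\|\cdot\|_2$ for $\Leb^2$ norms, and $\lesssim$ for inequalities up to an inessential constant. A relation holds \emph{on $\Gamma$} if it holds for the traces almost everywhere with respect to surface measure.

\subsection{Geometric setting}

\begin{assumption}\label{A:geo}
\begin{enumerate}
 \item The set $\Omega\subseteq\IR^d$ is a bounded Lipschitz domain, and $D\subseteq\bd\Omega$ is closed and has positive surface measure.
 \item The set $\Gamma\subseteq\bd\Omega\setminus D$ is non-empty, relatively open, and of class $\mathrm C^2$. Its free edge $\overline\Gamma\setminus(\Gamma\cup D)$ has finite $(d-2)$-dimensional Hausdorff measure.
 \item The outer unit normal on $\Gamma$ is the restriction of a fixed Lipschitz map $n$ from $\overline\Omega$ to the unit sphere.
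\end{enumerate}
\end{assumption}

The sets $D$ and $\overline\Gamma$ may meet. If $\Gamma$ is a flat face, one takes $n$ constant.

Let $\V$ be the closure in $\Sob^1(\Omega)$ of the smooth functions whose support avoids $D$, normed by $\|\nabla\varphi\|_2$, and put $\SV:=\V^d$. We use the standard facts that $\V$ is a lattice, that it is stable under multiplication by Lipschitz functions, and that $|v|\in\V$ with $\|\nabla|v|\|_2\leq\|\nabla v\|_2$ for $v\in\SV$. For $v\in\SV$ we define in all of $\Omega$
\begin{align}\label{norm}
 v_n:=v\cdot n,\qquad v_\tau:=v-v_nn,\qquad \|v\|^2:=\|\nabla v_\tau\|_2^2+\|\nabla v_n\|_2^2.
\end{align}
This Hilbert norm is equivalent to the $\Sob^1$ norm and makes the splitting $v=v_\tau+v_nn$ orthogonal. For constant $n$ it equals $\|\nabla v\|_2$. The dual norm is denoted by $\|\cdot\|_*$.

\subsection{The elliptic system and the data}

\begin{assumption}\label{A:ell}
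The coefficient $\mu$ is a bounded measurable function on $\Omega$ whose values are symmetric linear maps on $\IR^{d\times d}$. There are $0<\alpha<\beta$ such that the form $\fa(u,v):=\int_\Omega\mu\nabla u:\nabla v$ satisfies
\begin{align*}
 \alpha\|v\|^2\leq\fa(v,v)\leq\beta\|v\|^2\qquad(v\in\SV).
\end{align*}
\end{assumption}

By Korn's inequality this covers every bounded measurable elasticity tensor that is uniformly positive on symmetric matrices. The number $F_*$ is always given by \eqref{Fstar}.

\begin{assumption}\label{A:data}
The gap $g$ and the friction coefficient $F\geq0$ are Lipschitz functions on $\overline\Omega$. A \emph{load} is a functional
\begin{align*}
 \ell(v)=\int_\Omega f\cdot v+\int_{\bd\Omega\setminus\Gamma}h\cdot v\qquad(v\in\SV)
\end{align*}
with square integrable $f$ and $h$. For time dependent loads on $[0,T]$, both $f$ and $h$ are of class $\Sob^1$ in time with values in $\Leb^2$.
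\end{assumption}

We let $\|F\|_{\mathrm{mult}}$ be the least $m\geq\|F\|_\infty$ such that $\|\nabla(F\varphi)\|_2\leq m\|\nabla\varphi\|_2$ for all $\varphi\in\V$. If $F$ is constant, then $\|F\|_{\mathrm{mult}}=F$.

\section{The Contact Conditions in Weak Form}\label{S:weak}

\noindent The \emph{reaction} of $u\in\SV$ under the load $\ell$ is $r:=\fa(u,\cdot)-\ell\in\SV^*$. With any $r\in\SV^*$ we associate
\begin{align*}
 p_r(\varphi):=-r(\varphi n)\quad(\varphi\in\V),\qquad \fd_r(v):=r(v_\tau)+p_r(F|v_\tau|)\quad(v\in\SV).
\end{align*}
If $r(v)=\int_\Gamma(q-pn)\cdot v$ with tangential $q$, then $p_r(\varphi)=\int_\Gamma p\varphi$ and $\fd_r(v)=\int_\Gamma(q\cdot v_\tau+Fp|v_\tau|)$. We write $p_r\geq0$ if $p_r(\psi)\geq0$ whenever $\psi\geq0$ on $\Gamma$. In that case $\fd_r$ is convex and Lipschitz continuous.

\begin{definition}\label{D:sol}
A field $u\in\SV$ with reaction $r$ is an \emph{equilibrium} for the load $\ell$ if the following hold.
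\begin{enumerate}
 \item[(S)] $u_n\leq g$ on $\Gamma$, and $p_r(\varphi-u_n)\leq0$ for all $\varphi\in\V$ with $\varphi\leq g$ on $\Gamma$.
 \item[(C)] $\fd_r(v)\geq0$ for all $v\in\SV$.
\end{enumerate}
A \emph{quasistatic solution} is a path $u\in\mathrm W^{1,1}(0,T;\SV)$ such that $u(t)$ is an equilibrium for $\ell(t)$ for every $t$, and $\fd_{r(t)}(\dot u(t))=0$ for almost every $t$.
\end{definition}

Condition (S) implies $p_r\geq0$. Together with (C) it shows that $r(v)$ and $\fd_r(v)$ depend only on the trace of $v$ on $\Gamma$. So the elliptic system and the natural boundary condition off $D\cup\Gamma$ are part of the definition. By homogeneity, (C) and $\fd_r(\dot u)=0$ together say that $\fd_r(v)\geq\fd_r(\dot u)$ for all $v$. This is the usual variational inequality for Coulomb's law.

Let $\X$ be the set of $\chi\in\mathrm C_c^\infty(\IR^d)$ with $0\leq\chi\leq1$ and $\supp\chi\cap\bd\Omega\subseteq\Gamma$. Fix a sequence $(\chi_j)_j$ in $\X$ that is eventually equal to $1$ on each compact subset of $\Gamma$. We put $(\chi r)(v):=r(\chi v)$ and note that
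\begin{align}\label{dlip}
 |\fd_r(\chi v)-\fd_{r'}(\chi v)|\lesssim\|\chi r-\chi r'\|_*\|v\|\qquad(r,r'\in\SV^*,\ v\in\SV).
\end{align}

\begin{lemma}\label{L:loc}
Let $r\in\SV^*$ satisfy $p_r\geq0$ and let $u,w\in\SV$.
\begin{enumerate}
 \item If $\psi\in\V$ is non-negative on $\Gamma$, then $p_r((1-\chi_j)\psi)\to0$.
 \item If $u_n\leq g$ on $\Gamma$, then \textup{(S)} holds if and only if $p_r(\chi(g-u_n))\leq0$ for all $\chi\in\X$.
 \item If \textup{(C)} holds, then $\fd_r(w)=0$ if and only if $\fd_r(\chi_jw)=0$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\varphi$ be smooth with support away from $D$. The compact set $\supp\varphi\cap(\overline\Gamma\setminus\Gamma)$ has finite $(d-2)$-dimensional measure and hence capacity zero \cite[Sec.~4.7]{EG}. So there are smooth functions $\omega_i$, equal to $1$ near this set, with $\omega_i\to0$ in $\Sob^1(\Omega)$. Since $(1-\omega_i)\varphi\to\varphi$, the smooth functions whose restriction to $\Gamma$ has compact support are dense in $\V$. If $\psi'$ is one of them, then $(1-\chi_j)\psi\leq|\psi-\psi'|$ on $\Gamma$ for large $j$. Thus $\limsup_jp_r((1-\chi_j)\psi)\lesssim\|\nabla(\psi-\psi')\|_2$, which is as small as we wish.

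(2) For necessity choose $\varphi=u_n+\chi(g-u_n)$ in (S). Conversely, let $\varphi\leq g$ on $\Gamma$ and $\psi:=(\varphi-u_n)_+$. Then $\chi_j\psi\leq\chi_j(g-u_n)$ on $\Gamma$, so $p_r(\chi_j\psi)\leq0$. By (1) we get $p_r(\varphi-u_n)\leq p_r(\psi)\leq0$.

(3) We have $\fd_r(w)=\fd_r(\chi_jw)+\fd_r((1-\chi_j)w)$ with two non-negative summands. By (C) the second is at most $2p_r((1-\chi_j)F|w_\tau|)$, which tends to zero.
\end{proof}

\begin{lemma}\label{L:closed}
Let $u^k\rightharpoonup u$ in $\SV$ and $r^k\rightharpoonup r$ in $\SV^*$, and suppose that $\chi r^k\to\chi r$ in norm for every $\chi\in\X$. Assume $p_{r^k}\geq0$, $\fd_{r^k}\geq0$, $p_{r^k}(\chi(g-u^k_n))\leq0$ for all $\chi\in\X$, and $(u^k_n-g)_+\to0$ in $\Leb^2(\Gamma)$. Then $u$ and $r$ satisfy \textup{(S)} and \textup{(C)}.
\end{lemma}

\begin{proof}
The inequalities $p_r\geq0$ and $\fd_r\geq0$ pass to weak limits, and $u_n\leq g$ on $\Gamma$ by compactness of the trace. Norm convergence of $\chi r^k$ gives $p_r(\chi(g-u_n))\leq0$. Now apply Lemma~\ref{L:loc}(2).
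\end{proof}

\section{Main Results}\label{S:main}

\begin{maintheorem}\label{T:main}
Let Assumptions~\ref{A:geo}, \ref{A:ell}, and \ref{A:data} be satisfied and let $\|F\|_{\mathrm{mult}}<F_*$. For every time dependent load $\ell$ and every equilibrium $u_0$ for $\ell(0)$ there is a quasistatic solution $u\in\Sob^1(0,T;\SV)$ with $u(0)=u_0$. It satisfies
\begin{align*}
 \|\dot u(t)\|\leq C\|\dot\ell(t)\|_*\qquad\text{for almost every }t,
\end{align*}
where $C$ depends only on $\alpha$, $\beta$, and $\|F\|_{\mathrm{mult}}$.
\end{maintheorem}

The bound cannot be relaxed, not even to $F\leq F_*$.

\begin{theorem}\label{T:opt}
Let $d\geq2$, $0<\alpha<\beta$, and let $F\geq F_*$ be constant. There are a configuration satisfying Assumptions~\ref{A:geo}, \ref{A:ell}, and \ref{A:data} with constant $\mu$, a load that is affine in time, and an equilibrium $u_0$ for $\ell(0)$, such that for no $T>0$ is there a quasistatic solution with $u(0)=u_0$.
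\end{theorem}

\begin{remark}
Optimality refers to the class in Assumption~\ref{A:ell} and to conditions on $\alpha$ and $\beta$ alone. The tensor in Theorem~\ref{T:opt} depends on the full gradient. We do not decide whether a larger constant is possible for tensors that depend only on the symmetric gradient. For an individual material larger friction may well be admissible, compare \cite{BI2}. Uniqueness is not addressed.
\end{remark}

We deduce Theorem~\ref{T:main} from a result on the static problem, which contains the gain above the critical exponents. For $\chi\in\X$ and $s\in(0,\frac12)$ put
\begin{align*}
 [u,r]_{\chi,s}:=\|\chi u\|_{\Sob^{1/2+s}(\bd\Omega)}+\sup\big\{|r(\chi v)|:v\in\SV,\ \|v\|_{\Sob^{1/2-s}(\bd\Omega)}\leq1\big\}.
\end{align*}
The trace map $\SV\to\Sob^{1/2-s}(\bd\Omega)^d$ is compact. Hence,
\begin{align}\label{compact}
 r^k\rightharpoonup r\ \text{ and }\ \sup_k\,[u^k,r^k]_{\chi,s}<\infty\quad\Longrightarrow\quad\|\chi r^k-\chi r\|_*\to0.
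\end{align}

\begin{theorem}\label{T:static}
Let Assumptions~\ref{A:geo}, \ref{A:ell}, and \ref{A:data} be satisfied and let $\|F\|_\infty<F_*$. For every load $\ell$ and every $w\in\SV$ with $w_n\leq g$ on $\Gamma$ there is an equilibrium $u$ for $\ell$ whose reaction satisfies $\fd_r(u-w)=0$. For each $\chi\in\X$ there are $s\in(0,\frac12)$ and $C$, independent of $w$ and $\ell$, such that
\begin{align}\label{gain}
 [u,r]_{\chi,s}\leq C\big(1+\|w\|+\|\ell\|_*+\|f\|_2\big).
\end{align}
\end{theorem}

\section{An Inequality of Kantorovich Type}\label{S:kant}

\noindent The next lemma is used twice, once for increments in time and once for fractional derivatives in space. Its starting point is the operator inequality behind Kantorovich's inequality, compare \cite{GR}.

\begin{lemma}\label{L:kant}
Let $H=H_\tau\oplus H_\nu$ be an orthogonal splitting of a real Hilbert space and let $A$ be self-adjoint on $H$ with $\alpha\leq A\leq\beta$. Let $0\leq m<F_*$. There is $C=C(\alpha,\beta,m)$ such that all $x,y\in H$ with
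\begin{align}\label{tang}
 (y_\tau,x_\tau)\leq m\|y_\nu\|\|x_\tau\|
\end{align}
satisfy $\|x\|^2\leq C\big((y_\nu,x_\nu)_++\|Ax-y\|\|x\|\big)$.
\end{lemma}

\begin{proof}
Put $\theta:=2\alpha\beta/(\alpha+\beta)$ and $\lambda:=(\beta-\alpha)^2/(\alpha+\beta)$. Then
\begin{align*}
 2\theta+\lambda=\alpha+\beta,\qquad\theta^2+\tfrac14\lambda^2F_*^2=\alpha\beta.
\end{align*}
Let $z:=Ax$ and $e(z):=(z_\tau,x_\tau)-m\|z_\nu\|\|x_\tau\|$. Since $(A-\alpha)(\beta-A)\geq0$,
\begin{align*}
 \|z\|^2+\alpha\beta\|x\|^2&\leq(\alpha+\beta)(z,x)\\
 &=(\alpha+\beta)(z_\nu,x_\nu)+\lambda e(z)+2\theta(z_\tau,x_\tau)+\lambda m\|z_\nu\|\|x_\tau\|\\
 &\leq(\alpha+\beta)(z_\nu,x_\nu)+\lambda e(z)+\|z\|^2+\big(\theta^2+\tfrac14\lambda^2m^2\big)\|x\|^2.
\end{align*}
Therefore
\begin{align*}
 \tfrac14\lambda^2(F_*^2-m^2)\|x\|^2\leq(\alpha+\beta)(z_\nu,x_\nu)+\lambda e(z).
\end{align*}
Replacing $z$ by $y$ changes the right-hand side by at most a multiple of $\|z-y\|\|x\|$, and $e(y)\leq0$ by \eqref{tang}.
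\end{proof}

\begin{proposition}\label{P:incr}
Let $\|F\|_{\mathrm{mult}}<F_*$. If $u,u'$ are equilibria for $\ell,\ell'$ with reactions $r,r'$ and if $\fd_{r'}(u'-u)=0$, then $\|u'-u\|\leq C\|\ell'-\ell\|_*$ with $C=C(\alpha,\beta,\|F\|_{\mathrm{mult}})$.
\end{proposition}

\begin{proof}
Use Lemma~\ref{L:kant} in $\SV$ with the splitting from \eqref{norm} and the operator $A$ that represents $\fa$. Let $x:=u'-u$ and let $y$ represent $r'-r$, so that $\|Ax-y\|=\|\ell'-\ell\|_*$. Condition (S) for both fields gives $p_r(x_n)\leq0\leq p_{r'}(x_n)$, and hence
\begin{align*}
 (y_\nu,x_\nu)=p_r(x_n)-p_{r'}(x_n)\leq0.
\end{align*}
From $\fd_{r'}(x)=0\leq\fd_r(x)$ we obtain
\begin{align*}
 (y_\tau,x_\tau)\leq(p_r-p_{r'})(F|x_\tau|)=(y_\nu,F|x_\tau|n)\leq\|F\|_{\mathrm{mult}}\|y_\nu\|\|x_\tau\|.
\end{align*}
This is \eqref{tang}, and the claim follows.
\end{proof}

\section{Extrapolation of the Contact Forces}\label{S:extra}

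\noindent We now prove the estimate behind \eqref{gain}. It concerns a penalized problem and is uniform in the penalty parameter. Of the friction law it uses only the bound $|q|\leq Fp$.

\begin{proposition}\label{P:extra}
Let $m:=\|F\|_\infty<F_*$ and $\chi\in\X$. There are $s\in(0,\frac12)$ and $C$ with the following property. Let $\eps>0$, let $\ell$ be a load, and let $u\in\SV$ have the reaction
\begin{align}\label{pen}
 r(v)=\int_\Gamma(q-pn)\cdot v,\qquad\text{where}\quad p=\frac{(u_n-g)_+}{\eps},\quad q\cdot n=0,\quad|q|\leq Fp.
\end{align}
Then $[u,r]_{\chi,s}\leq CM$ with $M:=1+\|u\|+\|f\|_2$.
\end{proposition}

By a partition of unity it suffices to find, for each $x_0\in\Gamma$, one function $\chi\in\X$ equal to $1$ near $x_0$ for which the claim holds. We do this in four steps. Implicit constants do not depend on $\eps$, $u$, $q$, $\ell$, or on the parameter $s\in(0,\frac18]$ below.

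\subsection*{Step 1: Reduction to a half-cylinder}

Choose $0<\alpha'<\alpha$ and $\beta'>\beta$ such that still $m<2\sqrt{\alpha'\beta'}/(\beta'-\alpha')$. In suitable orthonormal coordinates $x_0=0$, and near this point $\Omega$ lies above the graph of a $\mathrm C^2$ function $\gamma$ with $\gamma(0)=0$ and $\nabla\gamma(0)=0$. Put
\begin{align*}
 \Phi(y):=(y',\gamma(y')+y_d),\qquad j(y'):=(1+|\nabla\gamma(y')|^2)^{1/2},
\end{align*}
and let $O(y')$ be a $\mathrm C^1$ field of orthogonal matrices with $O(y')e_d=-n(\Phi(y',0))$. We regard a small half-ball $B_\delta^+$ as part of $Z:=\IT^{d-1}\times(0,\infty)$ and define
\begin{align*}
 \Psi V:=(j^{-1/2}OV)\circ\Phi^{-1},\qquad
 \mu_0\xi:\eta:=j^{-1}(\mu\circ\Phi)\big(O\xi\,(\mathrm D\Phi)^{-1}\big):\big(O\eta\,(\mathrm D\Phi)^{-1}\big).
\end{align*}
Let $V\in\Sob^1(Z)^d$ be supported in $B_\delta$. Then $\Psi V\in\SV$. Up to errors bounded by a multiple of $\|V\|_2\|V\|_{\Sob^1}$, we have
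\begin{align*}
 \fa(\Psi V,\Psi V)=\int_Z\mu_0\nabla V:\nabla V,\qquad\|\Psi V\|^2=\int_Zj^{-1}|\nabla V(\mathrm D\Phi)^{-1}|^2.
\end{align*}
The last integrand is $|\nabla V|^2$ up to a factor that tends to $1$ as $\delta\to0$.

Take a smooth cut-off $0\leq\omega\leq1$ supported in $B_\delta$ and equal to $1$ on $B_{\delta/2}$, and put $\mu_1:=\omega^2\mu_0+(1-\omega^2)\alpha$. Apply Assumption~\ref{A:ell} to $\Psi(\omega V)$ and use Young's inequality on the error terms. For a small $\delta$, fixed from now on, this gives
\begin{align*}
 \alpha'\|\nabla V\|_2^2-C\|V\|_2^2\leq\int_Z\mu_1\nabla V:\nabla V\leq\beta'\|\nabla V\|_2^2+C\|V\|_2^2
\end{align*}
for all $V\in\HH:=\Sob^1(Z)^d$. For $K\geq1$ define
\begin{align*}
 \mathcal DV:=(\nabla V,\sqrt K\,V),\qquad\|V\|_\HH:=\|\mathcal DV\|_2,\qquad\fb(U,V):=\int_Z\mu_1\nabla U:\nabla V+\alpha K\,U\cdot V.
\end{align*}
The form $\fb$ is symmetric, and we fix $K$ so large that
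\begin{align}\label{bell}
 \alpha'\|V\|_\HH^2\leq\fb(V,V)\leq\beta'\|V\|_\HH^2\qquad(V\in\HH).
\end{align}

Let $\chi\in\X$ be supported in $\Phi(B_{\delta/2})$ and equal to $1$ near $x_0$. Put $U:=\Psi^{-1}(\chi u)$. Testing \eqref{pen} with $\chi\Psi V$ and using the product rule yields
\begin{align}\label{loceq}
 \fb(U,V)=\langle(Q,P),\tr V\rangle+\int_Z(f_0\cdot V+f_1:\nabla V)\qquad(V\in\HH).
\end{align}
Here $\langle\cdot,\cdot\rangle$ is the inner product of $\Leb^2(\IT^{d-1})$, and $(Q,P):=j^{1/2}O^\top\big(\chi(q-pn)\big)\circ\Phi$ has last component $P$. The functions $f_0$ and $f_1$ vanish outside $B_\delta^+$ and satisfy
\begin{align}\label{f01}
 |f_0|\lesssim(|f|+|u|+|\nabla u|)\circ\Phi,\qquad|f_1|\lesssim|u|\circ\Phi.
\end{align}
With the Lipschitz function $G:=j^{1/2}(\chi g)\circ\Phi(\cdot,0)$ on the torus, the conditions in \eqref{pen} imply
\begin{align}\label{loccontact}
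 |Q|\leq mP,\qquad\eps P=z_-,\qquad\text{where }z:=\tr U_d+G.
\end{align}

\subsection*{Step 2: A scale on which $\fb$ is bounded}

On the torus let $L:=(K-\Delta)^{1/2}$, and let $E\varphi:=e^{-y_dL}\varphi$ be the associated extension to $Z$. Integration by parts gives
\begin{align}\label{green}
 (E\varphi,V)_\HH=\langle L^{1/2}\varphi,L^{1/2}\tr V\rangle\qquad(\varphi\in\Sob^{1/2}(\IT^{d-1})^d,\ V\in\HH).
\end{align}
For $V\in\HH$ the function $V^\circ:=V-E\tr V$ has trace zero. Hardy's inequality yields $\|V^\circ/y_d\|_2\lesssim\|V\|_\HH$. With $\rho:=\min\{y_d,1\}$ we define, for complex $\zeta$ with $|\zeta|\leq\frac14$,
\begin{align*}
 J_\zeta V:=\rho^\zeta V^\circ+EL^{-\zeta}\tr V,\qquad R_\zeta V:=\rho^{-\zeta}\mathcal DJ_\zeta V.
\end{align*}

\begin{lemma}\label{L:scale}
The operators $R_\zeta:\HH\to\Leb^2(Z)$ are uniformly bounded, and $\|R_{\pm s}-R_0\|\lesssim s$ for $0<s\leq\frac18$. For such $s$, the operator $J_s$ maps $\HH$ into itself and
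\begin{align*}
 \tr J_sV=L^{-s}\tr V,\qquad J_{-s}J_sV=V,\qquad\|J_{-s}V\|_2\lesssim\|V\|_\HH\qquad(V\in\HH).
\end{align*}
\end{lemma}

\begin{proof}
The function $\rho^{-\zeta}\mathcal D(\rho^\zeta V^\circ)$ differs from $\mathcal DV^\circ$ only in the $y_d$-derivative, by the term $\zeta\mathbf 1_{\{y_d<1\}}V^\circ/y_d$. Hardy's inequality controls it. Next let $\varphi_k$ be the Fourier coefficients of $\varphi=\tr V$, let $\lambda_k\geq1$ be the corresponding eigenvalues of $L$, and let $\sigma:=\operatorname{Re}\zeta$. Then
\begin{align*}
 \|\rho^{-\zeta}\mathcal DEL^{-\zeta}\varphi\|_2^2
 \simeq\sum_k\lambda_k^{2-2\sigma}|\varphi_k|^2\int_0^\infty\rho^{-2\sigma}e^{-2y_d\lambda_k}\dd y_d
 \lesssim\sum_k\lambda_k|\varphi_k|^2\leq\|V\|_\HH^2.
\end{align*}
So $R_\zeta$ is uniformly bounded. It is holomorphic in $\zeta$, as is clear on functions whose trace is a trigonometric polynomial and follows in general by density. The Schwarz lemma gives the bound for $R_{\pm s}-R_0$.

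By Hardy's inequality, multiplication by $\rho^s$ is bounded on $\Sob^1_0(Z)$. Hence $J_sV\in\HH$ has trace $L^{-s}\tr V$ and $(J_sV)^\circ=\rho^sV^\circ$, which gives $J_{-s}J_sV=V$. Finally, $\|\rho^{-s}V^\circ\|_2\lesssim\|V\|_\HH$ by Hardy's inequality, and $\|EL^s\varphi\|_2^2\simeq\sum_k\lambda_k^{2s-1}|\varphi_k|^2\leq\|V\|_\HH^2$.
\end{proof}

\subsection*{Step 3: Shifting the equation}

This is the argument of Pryde and Sneiberg in the form we need. Write $\fb(U,V)=\int_Z\mathbf B\,\mathcal DU\cdot\mathcal DV$ with a bounded measurable matrix $\mathbf B$. The weights $\rho^{s}$ and $\rho^{-s}$ commute with $\mathbf B$ and cancel, so that
\begin{align*}
 \fb_s(W,V):=\int_Z\mathbf B\,\mathcal DJ_sW\cdot\mathcal DJ_{-s}V=\int_Z\mathbf BR_sW\cdot R_{-s}V.
\end{align*}
Lemma~\ref{L:scale} shows
\begin{align}\label{close}
 |\fb_s(W,V)-\fb(W,V)|\lesssim s\|W\|_\HH\|V\|_\HH.
\end{align}
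In particular, $\fb_s$ is coercive for small $s$.

Put $Y:=EL^{s-1}(Q,P)$, which belongs to $\HH$ since $(Q,P)\in\Leb^2$. By \eqref{green} we have $(Y,V)_\HH=\langle(Q,P),L^s\tr V\rangle$. Also put
\begin{align*}
 N(V):=\int_Z(f_0\cdot J_{-s}V+f_1:\nabla J_{-s}V).
\end{align*}
The traces of $u\circ\Phi$ on the horizontal slices of $B_\delta^+$ are bounded in $\Leb^2$ by a multiple of $\|u\|$. Thus \eqref{f01} gives $\|f_0\|_2+\|\rho^{-s}f_1\|_2\lesssim M$, and Lemma~\ref{L:scale} gives $|N(V)|\lesssim M\|V\|_\HH$. By the Lax--Milgram lemma there is $X\in\HH$ with
\begin{align}\label{shifted}
 \fb_s(X,V)=(Y,V)_\HH+N(V)\qquad(V\in\HH).
\end{align}
Inserting $J_sV$ in place of $V$ shows that $J_sX\in\HH$ solves \eqref{loceq}. That equation has only one solution by \eqref{bell}. Therefore
\begin{align}\label{UX}
 U=J_sX,\qquad\tr X=L^s\tr U.
\end{align}
If $A$ represents $\fb$ on $\HH$, then \eqref{close} and \eqref{shifted} yield
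\begin{align}\label{AXY}
 \|AX-Y\|_\HH\lesssim s\|X\|_\HH+M,\qquad\text{and so}\qquad\|Y\|_\HH\lesssim\|X\|_\HH+M.
\end{align}

\subsection*{Step 4: The contact conditions on the shifted scale}

Split $\HH=\HH_\tau\oplus\HH_\nu$ into the first $d-1$ components and the last one. The semigroup $S_a:=e^{-a(K-\Delta)}$ on the torus has a non-negative kernel, and with positive constants $c_s,c_s'$ we have
\begin{align}\label{subord}
 L^{2s-1}=c_s\int_0^\infty S_a\,\frac{\mathrm da}{a^{1/2+s}},\qquad L^{2s}=c_s'\int_0^\infty(1-S_a)\,\frac{\mathrm da}{a^{1+s}}.
\end{align}
By the first formula $L^{2s-1}$ has a non-negative kernel. Since $|Q|\leq mP$,
\begin{align*}
 \|Y_\tau\|_\HH^2=\langle L^{2s-1}Q,Q\rangle\leq m^2\langle L^{2s-1}P,P\rangle=m^2\|Y_\nu\|_\HH^2.
\end{align*}
So $X$ and $Y$ satisfy \eqref{tang}.

For the normal components, recall from \eqref{loccontact} that $\tr U_d=z_+-\eps P-G$. All three terms belong to $\Sob^{1/2}(\IT^{d-1})$ and hence to the domain of $L^{2s}$. By \eqref{UX},
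\begin{align*}
 (Y_\nu,X_\nu)_\HH=\langle P,L^{2s}z_+\rangle-\eps\|L^sP\|_2^2-\langle P,L^{2s}G\rangle.
\end{align*}
The functions $P$ and $z_+$ are non-negative and $Pz_+=0$. Thus $\langle P,(1-S_a)z_+\rangle\leq0$ for all $a>0$, and the second formula in \eqref{subord} gives $\langle P,L^{2s}z_+\rangle\leq0$. We conclude that
\begin{align*}
 (Y_\nu,X_\nu)_\HH\leq\|L^{s-1/2}P\|_2\|L^{s+1/2}G\|_2\lesssim\|Y\|_\HH.
\end{align*}

Now Lemma~\ref{L:kant}, applied with $\alpha'$ and $\beta'$, and \eqref{AXY} give
\begin{align*}
 \|X\|_\HH^2\lesssim\|X\|_\HH+M+\big(s\|X\|_\HH+M\big)\|X\|_\HH.
\end{align*}
The implicit constant does not depend on $s$. For a sufficiently small $s$ we can absorb the term $s\|X\|_\HH^2$ and obtain $\|X\|_\HH+\|Y\|_\HH\lesssim M$. By \eqref{UX} and the definition of $Y$ this implies
\begin{align*}
 \|L^{1/2+s}\tr U\|_2+\|L^{-1/2+s}(Q,P)\|_2\lesssim M.
\end{align*}
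The change of variables $\Phi$ and multiplication by the $\mathrm C^1$ functions $j^{\pm1/2}$ and $O$ preserve fractional Sobolev spaces of order between $0$ and $1$. Hence $[u,r]_{\chi,s}\lesssim M$, which proves Proposition~\ref{P:extra}. \hfill$\square$

\section{Proof of the Main Result}\label{S:proof}

\subsection{The proof of Theorem~\ref{T:static}}

Fix $\eps>0$. For $x\in\SV$ define on $\Gamma$
\begin{align*}
 p[x]:=\frac{(x_n+w_n-g)_+}{\eps},\qquad q[x]:=-Fp[x]\frac{x_\tau}{(|x_\tau|^2+\eps^2)^{1/2}},
\end{align*}
and let $\mathcal Tx\in\SV$ be the solution of
\begin{align*}
 \fa(\mathcal Tx,v)=\ell(v)-\fa(w,v)+\int_\Gamma(q[x]-p[x]n)\cdot v\qquad(v\in\SV).
\end{align*}
Since $w_n\leq g$, we have $p[x]\leq(x_n)_+/\eps$. As the trace is compact into $\Leb^2(\Gamma)$, the map $\mathcal T$ is continuous and compact. Moreover, $q[x]\cdot x\leq0$ and $p[x]x_n\geq\eps p[x]^2$. So if $x=\vartheta\mathcal Tx$ with $\vartheta\in[0,1]$, then
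\begin{align}\label{energy}
 \alpha\|x\|^2+\vartheta\eps\|p[x]\|_{\Leb^2(\Gamma)}^2\leq\big(\|\ell\|_*+\beta\|w\|\big)\|x\|.
\end{align}
A continuous compact map on a Banach space has a fixed point if the solutions of these equations form a bounded set \cite[Thm.~11.3]{GT}. Let $x^\eps$ be a fixed point and $u^\eps:=w+x^\eps$. Its reaction $r^\eps$ has the form \eqref{pen}.

By \eqref{energy} and Proposition~\ref{P:extra}, the fields $u^\eps$ are bounded in $\SV$ and satisfy \eqref{gain} uniformly in $\eps$. Along a sequence $\eps\to0$ we have $u^\eps\rightharpoonup u$ and $r^\eps\rightharpoonup r$, where $r$ is the reaction of $u$. The limit inherits \eqref{gain}, and \eqref{compact} shows $\chi r^\eps\to\chi r$ for each $\chi\in\X$.

By \eqref{energy}, $(u^\eps_n-g)_+=\eps p[x^\eps]\to0$ in $\Leb^2(\Gamma)$. The remaining hypotheses of Lemma~\ref{L:closed} follow from the pointwise relations in \eqref{pen}. Thus $u$ is an equilibrium.

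Finally, $a-a^2(a^2+\eps^2)^{-1/2}\leq\eps$ for $a\geq0$, and so $\fd_{r^\eps}(\chi x^\eps)\leq\eps\,p_{r^\eps}(F\chi)\to0$. The convex continuous function $\fd_r$ is weakly lower semicontinuous. With \eqref{dlip} we obtain
\begin{align*}
 0\leq\fd_r(\chi(u-w))\leq\liminf_{\eps\to0}\fd_r(\chi x^\eps)=\liminf_{\eps\to0}\fd_{r^\eps}(\chi x^\eps)\leq0.
\end{align*}
Lemma~\ref{L:loc}(3) gives $\fd_r(u-w)=0$. \hfill$\square$

\subsection{The proof of Theorem~\ref{T:main}}

For $N\geq1$ let $t_k:=kT/N$ and $u^0:=u_0$. Given $u^{k-1}$, let $u^k$ be provided by Theorem~\ref{T:static} for the load $\ell(t_k)$ and $w=u^{k-1}$, and let $r^k$ be its reaction. Proposition~\ref{P:incr} yields
\begin{align}\label{incr}
 \|u^k-u^{k-1}\|\leq C\int_{t_{k-1}}^{t_k}\|\dot\ell(t)\|_*\dd t.
\end{align}
In particular, the $u^k$ are bounded independently of $k$ and $N$. By \eqref{gain}, so is $[u^k,r^k]_{\chi,s}$ for $k\geq1$, each $\chi\in\X$, and a suitable $s=s(\chi)$.

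Let $u_N$ be the piecewise affine interpolant of the $u^k$. Let $\bar u_N$ and $\bar r_N$ be equal to $u^k$ and $r^k$ on $(t_{k-1},t_k]$. By \eqref{incr} the sequence $(u_N)_N$ is bounded in $\Sob^1(0,T;\SV)$, and $\bar u_N-u_N\to0$ uniformly. Along a subsequence $u_N\rightharpoonup u$ in $\Sob^1(0,T;\SV)$. Then $u(0)=u_0$, and for every $t\in(0,T]$ we have $\bar u_N(t)\rightharpoonup u(t)$ and $\bar r_N(t)\rightharpoonup r(t)$, the reaction of $u(t)$ under $\ell(t)$. Summing \eqref{incr} and passing to the limit gives $\|u(t)-u(t')\|\leq C\int_{t'}^t\|\dot\ell\|_*$ for $t'<t$, and hence the claimed bound for $\dot u$.

By \eqref{compact}, $\chi\bar r_N(t)\to\chi r(t)$ in norm for every $t>0$ and $\chi\in\X$. Lemmas~\ref{L:loc}(2) and~\ref{L:closed} show that $u(t)$ is an equilibrium for $\ell(t)$. By dominated convergence, $\chi\bar r_N\to\chi r$ also in $\Leb^2(0,T;\SV^*)$.

It remains to verify the friction law. By construction and Lemma~\ref{L:loc}(3), we have $\fd_{\bar r_N(t)}(\chi_j\dot u_N(t))=0$ for almost every $t$ and all $j$. The functional $v\mapsto\int_0^T\fd_{r(t)}(\chi_jv(t))\dd t$ is convex and continuous on $\Leb^2(0,T;\SV)$. Together with \eqref{dlip} this gives
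\begin{align*}
 \int_0^T\fd_{r}(\chi_j\dot u)\dd t\leq\liminf_{N\to\infty}\int_0^T\fd_{r}(\chi_j\dot u_N)\dd t=\liminf_{N\to\infty}\int_0^T\fd_{\bar r_N}(\chi_j\dot u_N)\dd t=0.
\end{align*}
The integrand on the left is non-negative by (C). So for almost every $t$ it vanishes for all $j$, and Lemma~\ref{L:loc}(3) yields $\fd_{r(t)}(\dot u(t))=0$. \hfill$\square$

\section{Optimality of the Bound}\label{S:opt}

\noindent In this section we prove Theorem~\ref{T:opt}. The example is a continuous version of Klarbring's example with a single contact point \cite{K}. The new task is to exclude solutions that vary along $\Gamma$, for instance by partial detachment.

\subsection*{Step 1: The configuration}

Let $\Omega:=(0,1)^d$, let $D$ be the closed face $x_d=1$, and let $\Gamma$ be the open face $x_d=0$. Take $n:=-e_d$ and $g:=0$. Put
\begin{align*}
 a:=\frac{2\alpha\beta}{\alpha+\beta},\qquad b:=\frac{\sqrt{\alpha\beta}\,(\beta-\alpha)}{\alpha+\beta},\qquad c:=\frac{\alpha^2+\beta^2}{\alpha+\beta}.
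\end{align*}
Then $a+c=\alpha+\beta$, $ac-b^2=\alpha\beta$, and $a/b=F_*$. Since $F\geq F_*$, it follows that
\begin{align}\label{signs}
 Fb-a\geq0,\qquad Fc-b>0.
\end{align}
Let $\mathbf M$ be the symmetric $d\times d$ matrix with $\mathbf M_{11}=a$, $\mathbf M_{1d}=\mathbf M_{d1}=b$, $\mathbf M_{dd}=c$, the remaining diagonal entries equal to $\alpha$, and zeros elsewhere. Its eigenvalues are $\alpha$ and $\beta$. Hence
\begin{align*}
 \fa(u,v):=\sum_{i=1}^d\int_\Omega\mathbf M\partial_iu\cdot\partial_iv
\end{align*}
satisfies Assumption~\ref{A:ell}. As load we take $h:=0$ and $f(t):=-2k(t)$, where $k(t):=(F+t)e_1+e_d$.

Let $\vartheta(x):=x_d(1-x_d)/2$. For a path $u$ put $v(t):=u(t)-\vartheta\,\mathbf M^{-1}f(t)$. Then $v=u$ on $\Gamma$, and an integration by parts shows
\begin{align}\label{react}
 r(w)=\fa(v,w)+\int_\Gamma k(t)\cdot w\qquad(w\in\SV).
\end{align}
We choose $u_0$ such that $v(0)=0$. This is an equilibrium with $p=1$ and $q=Fe_1$.

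Suppose that $u$ is a quasistatic solution on $[0,T]$ with $u(0)=u_0$. Write $(\varphi,\psi):=\int_\Omega\nabla\varphi\cdot\nabla\psi$ for $\varphi,\psi\in\V$. By \eqref{react},
\begin{align}\label{comp}
 r(\psi e_1)=(av_1+bv_d,\psi)+(F+t)\int_\Gamma\psi,\qquad p_r(\psi)=(bv_1+cv_d,\psi)+\int_\Gamma\psi.
\end{align}

\subsection*{Step 2: No point of $\Gamma$ advances in the direction $e_1$}

We claim that $v_1(t)\leq0$ on $\Gamma$ for all $t$. Let $\Theta(t)$ be the element of least norm in $\{\varphi\in\V:\varphi\geq v_1(t)\text{ on }\Gamma\}$. Its norm is the distance of $-v_1(t)$ from the cone of functions that are non-negative on $\Gamma$. So $e(t):=\frac12(\Theta(t),\Theta(t))$ is absolutely continuous and $e(0)=0$. It suffices to show $\dot e\leq0$ almost everywhere.

Fix a time at which $e$ and $v$ are differentiable and $\fd_r(\dot v)=\fd_r(\dot u)=0$. Put $\eta:=(\dot v_1)_+$ and let $\psi\in\V$ satisfy $0\leq\psi\leq\eta$ on $\Gamma$. Then $|\dot v_\tau-\psi e_1|\leq|\dot v_\tau|$ on $\Gamma$, and (C) gives
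\begin{align*}
 0\leq\fd_r(\dot v-\psi e_1)\leq\fd_r(\dot v)-r(\psi e_1)=-r(\psi e_1).
\end{align*}
Eliminating $v_d$ from \eqref{comp} and using \eqref{signs}, we find for all such $\psi$ that
\begin{align}\label{sub}
 \alpha\beta\,(v_1,\psi)=c\,r(\psi e_1)-b\,p_r(\psi)-\big(c(F+t)-b\big)\int_\Gamma\psi\leq0.
\end{align}

We transfer this inequality to $\Theta$ by a truncation argument in the spirit of Lewy and Stampacchia \cite{LS}. Put $W:=\Theta-v_1$. By minimality, $(\Theta,\varphi)\geq0$ whenever $\varphi\geq0$ on $\Gamma$, and $(\Theta,W)=0$. For $\sigma>0$ let $\psi_\sigma:=(\eta-W/\sigma)_+$. On $\Gamma$ we have $0\leq\psi_\sigma\leq\eta$ and $0\leq\eta-\psi_\sigma\leq W/\sigma$. The latter implies $(\Theta,\eta-\psi_\sigma)=0$. With \eqref{sub} we obtain
\begin{align*}
 (\Theta,\eta)=(v_1,\psi_\sigma)+(W,\psi_\sigma)\leq\int_{\{\psi_\sigma>0\}}\Big(\nabla W\cdot\nabla\eta-\frac{|\nabla W|^2}{\sigma}\Big)\leq\frac\sigma4\|\nabla\eta\|_2^2.
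\end{align*}
Letting $\sigma\to0$ shows $(\Theta,\eta)\leq0$. At a later time $t'$ the function $\Theta(t)+v_1(t')-v_1(t)$ is a competitor for $\Theta(t')$. Therefore
\begin{align*}
 \dot e(t)\leq(\Theta,\dot v_1)\leq(\Theta,\eta)\leq0,
\end{align*}
and the claim is proved.

\subsection*{Step 3: The body has to jump}

Let $t>0$. For non-negative $\psi\in\V$, condition (C) applied to $-\psi e_1$ gives $r(\psi e_1)\leq Fp_r(\psi)$. Since $\int_\Gamma\psi=(1-x_d,\psi)$, by \eqref{comp} this means
\begin{align*}
 (\Xi,\psi)\geq0,\qquad\text{where }\Xi:=(Fb-a)v_1+(Fc-b)v_d-t(1-x_d).
\end{align*}
The choice $\psi=\Xi_-$ yields $\Xi\geq0$. By Step~2 and \eqref{signs},
\begin{align*}
 -u_n=v_d\geq\frac{t}{Fc-b}>0\qquad\text{on }\Gamma.
\end{align*}
So in (S) we may take $\varphi=u_n\pm\sigma\psi$ for any bounded $\psi\in\V$ and small $\sigma>0$. This shows $p_r=0$, and then (C) gives $r=0$. From \eqref{react} we conclude
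\begin{align*}
 v(t)=-(1-x_d)\,\mathbf M^{-1}k(t)\qquad(t>0).
\end{align*}
As $k(0)\neq0$, this does not tend to $v(0)=0$ as $t\to0$. The contradiction proves Theorem~\ref{T:opt}. \hfill$\square$

\end{document}
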